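\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp thresholds for third-order equations]{Sharp regularity thresholds for fully nonlinear third-order equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

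\begin{abstract}
We study $\p_tu=F(\p_x^3u,\p_x^2u,\p_xu,u,x,t)$ on the torus, for smooth $F$ and non-degenerate dispersion. Roy proved local well-posedness in $H^k$, $k>\frac{19}2$, in a diffusive regime and in a dispersive regime. We find the optimal range of $k$ in each. In the diffusive regime, well-posedness and parabolic smoothing hold for $k\ge\frac{15}4$, with uniqueness among solutions that are smooth for $t>0$. In the dispersive regime, unconditional well-posedness holds for $k\ge\frac92$. Below each exponent we construct a smooth $F$ for which two classical solutions have the same data. The positive results come from a reduction to a semilinear system. The counterexamples come from a cascade of sideband instabilities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T:=\R/2\pi\mathbb Z$. This paper concerns the Cauchy problem
\begin{equation}\label{eq}
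\p_tu=F(\vec u,t),\qquad u(0)=\phi,\qquad \vec u:=(\p_x^3u,\p_x^2u,\p_xu,u,x),
\end{equation}
where $F(\omega_3,\omega_2,\omega_1,\omega_0,x,t)$ is a real $C^\infty$ function on $\R^4\times\T\times\R$. All our solutions are real and continuous in time with values in some $H^k(\T)$, $k>\frac72$. They therefore satisfy \eqref{eq} pointwise.

On the line, fully nonlinear equations of this form were studied by Craig, Kappeler and Strauss \cite{CKS}, and by Akhunov, Ambrose and Wright \cite{AAW}, who proved well-posedness in $H^7(\R)$ under structural assumptions. On the torus, Ambrose and Wright \cite{AW} treated linear equations and some quasilinear ones, and Iandoli \cite{Ia} treated quasilinear Hamiltonian equations. Tsugawa \cite{Ts} showed that semilinear equations of higher order on the torus split into a diffusive and a dispersive class. Roy \cite{Roy} obtained this dichotomy for \eqref{eq} and proved local well-posedness in both classes for $k>\frac{19}2$. To our knowledge this is the best result for general $F$. For quasilinear Schr\"odinger equations on the line, a sharp theory is due to Ifrim and Tataru \cite{IT}.

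Write $\av f$ for the mean of $f$. Let $a:=\p_{\omega_3}F$, $b:=\p_{\omega_2}F$, and
\[
\delta(f,t):=\inf_{x\in\T}|a(\vec f,t)|,\qquad
\mu(f,t):=\Big\langle \frac{b(\vec f,t)}{|a(\vec f,t)|}\Big\rangle\quad\text{if }\delta(f,t)>0 .
\]
The function $Q$ of \cite{Roy} equals $|a|\mu$, since $a_x/a$ has mean zero. We say that \eqref{eq} is of \emph{non-parabolic resonance type} if $\mu(f,t)=0$ whenever $f$ is smooth and $\delta(f,t)>0$. This is the form in which the condition is used in \cite{Roy}. For example, if $g'>0$, then $u_t=g(u_{xxx})$ is of this type, while $u_t=g(u_{xxx})+u_{xx}$ has $\mu>0$.

Our first theorem covers the diffusive regime.

\begin{thm}\label{T1}
Let $k\ge\frac{15}4$ and let $\phi\in H^k$ satisfy $\delta(\phi,0)>0$ and $\mu(\phi,0)>0$.
\begin{enumerate}
\item (Local existence and parabolic smoothing) There are $T>0$ and a neighborhood $\mathcal O$ of $\phi$ in $H^{15/4}$, independent of $k$, such that every datum in $\mathcal O\cap H^k$ gives a solution $u\in C([0,T],H^k)\cap C^\infty((0,T]\times\T)$ along which $\delta,\mu>0$.
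\item (Uniqueness) Two solutions in $C([0,T'],H^{15/4})\cap C((0,T'],H^{25/6})$ with the same datum, along which $\delta,\mu>0$, are equal.
\item (Continuous dependence) The solution map is continuous from $\mathcal O\cap H^k$, with the $H^k$ topology, to $C([0,T],H^k)$.
\end{enumerate}
If $\mu(\phi,0)<0$, the same holds backward in time.
\end{thm}

\begin{rem}
For $k\ge\frac{25}6$, part (2) is uniqueness in all of $C([0,T],H^k)$. For $\frac{15}4\le k<\frac{25}6$ it gives uniqueness in the class of part (1). We do not prove uniqueness in all of $C([0,T],H^k)$ in that range.
\end{rem}

\begin{cor}\label{C1}
Let $\phi\in H^{25/6}\setminus C^\infty$ satisfy $\delta(\phi,0)>0$ and $\mu(\phi,0)>0$ (resp.\ $<0$). Then for no $T>0$ does \eqref{eq} have a solution in $C([-T,0],H^{25/6})$ (resp.\ $C([0,T],H^{25/6})$).
\end{cor}

The second theorem covers the dispersive regime.

\begin{thm}\label{T2}
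Let \eqref{eq} be of non-parabolic resonance type. Let $k\ge\frac92$ and let $\phi\in H^k$ satisfy $\delta(\phi,0)>0$.
\begin{enumerate}
\item (Local existence) There are $T>0$ and a neighborhood $\mathcal O$ of $\phi$ in $H^{9/2}$, independent of $k$, such that every datum in $\mathcal O\cap H^k$ gives a solution $u\in C([-T,T],H^k)$ along which $\delta>0$.
\item (Uniqueness) Two solutions in $C(J,H^{9/2})$, $J\ni0$ an interval, with the same datum, along which $\delta>0$, are equal.
\item (Continuous dependence) The solution map is continuous from $\mathcal O\cap H^k$, with the $H^k$ topology, to $C([-T,T],H^k)$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $k_0>\frac{15}4$ in Theorem \ref{T1} and $k_0>\frac92$ in Theorem \ref{T2}. By compactness of the Sobolev embedding, $T$ is bounded below in terms of $\|\phi\|_{H^{k_0}}$, $\delta(\phi,0)$ and, in Theorem \ref{T1}, $|\mu(\phi,0)|$.
\end{rem}

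The third theorem shows that neither exponent can be lowered.

\begin{thm}\label{T3}
\begin{enumerate}
\item Let $\frac72<k<\frac{15}4$. There are a smooth $F$ and $\phi\in H^k$ with $\delta(\phi,0)=\mu(\phi,0)=1$ such that \eqref{eq} has two solutions in $C([0,1],H^k)\cap C^\infty((0,1]\times\T)$ that agree on no interval $[0,T]$.
\item There is a smooth $F$ independent of $\omega_2$, hence of non-parabolic resonance type, with two solutions in $\bigcap_{k<9/2}C([-1,1],H^k)$, along which $\delta\ge\frac12$, that agree for $t\le0$ and on no interval $[0,T]$.
\end{enumerate}
\end{thm}

\begin{rem}
In both examples $F$ is a cubic polynomial in $\omega$ whose coefficients depend on $(x,t)$. Sharpness refers to the class of all smooth $F$. Particular equations, such as KdV, are well-posed in much larger spaces. The non-uniqueness results \cite{Ch,GMPR} for periodic KdV-type equations concern weak solutions.
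\end{rem}

\underline{Assumption}: The reflection $x\to-x$ changes the sign of $a$ and preserves $\mu$. The reflection $t\to-t$ changes the sign of both. We therefore assume $a>0$ and $t\ge0$ in the proofs of Theorems \ref{T1} and \ref{T2}.

Let us describe the proofs. In Section \ref{S:sys} we change the space and time variables so that the dispersion becomes constant, and we apply a gauge transformation. These devices are taken from \cite{AW,BBM} and \cite{HO,Roy}. Combined with a nonlinear change of the unknown $u_{xxx}$, they remove every second derivative from the nonlinearity. The result is a system modeled on $W_\tau=W_{yyy}+\mu W_{yy}+W_y^3$, with $W\in H^{k-3}$. We estimate its solutions in Sections \ref{S:en} and \ref{S:diff}. When $\mu>0$, the dissipation lets us import a Strichartz estimate from the line, by a localization argument as in \cite{ST}. When $\mu=0$, we combine short-time Strichartz estimates and frequency weights \cite{KT} with integration by parts in time \cite{BIT}. See \cite{CKSTT,MT} for the related theory of periodic generalized KdV equations.

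For Theorem \ref{T3} we superpose waves of increasing frequency. Each wave has unstable sidebands, which amplify the difference of the two solutions. The idea of deriving non-uniqueness from instability appears in \cite{Vi}. We absorb the errors into smooth coefficients by dividing by the difference itself, as in the linear counterexamples of Cohen and Pli\'s (see \cite{Ho}).

\section{Notation}

We write $If$ for the primitive of $f-\av f$ with mean zero, and $L:=\p_\tau-\p_y^3$. Norms $L^qX$ are taken over $\tau\in[0,T]$, with $T\le1$. The symbol $\iint$ denotes integration over $[0,T']\times\T$ for an arbitrary $T'\le T$.

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For dyadic $N\ge1$ let $S_N$ be the multiplier $\chi(n/N)$, and let $S_N=0$ for $N<1$. Put $\Delta_N=S_N-S_{N/2}$, $f_N=\Delta_Nf$ and $N^\flat=2^{-10}N$. A function \emph{has frequency $N$} if its spectrum lies in $N/4\le|n|\le4N$, or in $|n|\le4$ when $N=1$. For such a function let
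\[
[f]_N:=\|f\|_{L^\infty L^2}+N^{-1}\|Lf\|_{L^2L^2}.
\]
A \emph{weight} is a sequence with $\varpi(1)=1$ and $2^{-1/8}\le\varpi(2N)/\varpi(N)\le2^{1/8}$. We set $\|f\|^2_{H^s_\varpi}=\sum N^{2s}\varpi(N)^2\|f_N\|_2^2$. A compact subset of $H^s$ is bounded in $H^s_\varpi$ for some weight increasing to infinity.

We recall some standard paraproduct estimates \cite[Ch.~2]{BCD}. They hold for $s\ge\frac14$ uniformly in $\varpi$, and for $s>0$ if $\varpi=1$. For smooth $\Phi$,
\begin{equation}\label{prod}
\begin{gathered}
\|fg\|_{H^s_\varpi}\lesssim\|f\|_\infty\|g\|_{H^s_\varpi}+\|g\|_\infty\|f\|_{H^s_\varpi},\qquad
\|\Phi(f,\cdot)\|_{H^s_\varpi}\lesssim_{\|f\|_\infty}1+\|f\|_{H^s_\varpi},\\
\|fg_y\|_{H^s_\varpi}\lesssim\|f\|_\infty\|g\|_{H^{s+1}_\varpi}+\|g\|_\infty\|f\|_{H^{s+1}_\varpi},
\end{gathered}
\end{equation}
\begin{equation}\label{comm}
\big\|N^s\varpi(N)\|[\Delta_N,\gamma]f_y\|_2\big\|_{\ell^2}\lesssim\|\gamma_y\|_\infty\|f\|_{H^s_\varpi}+\|f\|_\infty\|\gamma_y\|_{H^s_\varpi}.
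\end{equation}
The last term of \eqref{comm} can be omitted if $s=\frac12$. Also
\begin{equation}\label{mult}
\|gf\|_{H^{\pm1/2}}\lesssim\|g\|_{B^{1/2}_{p,2}}\|f\|_{H^{\pm1/2}},\qquad p>2 .
\end{equation}

From \cite[Theorems 1.1 and 1.3]{Roy} we use only the existence of smooth solutions.

\begin{lem}\label{L:Roy}
Let $f\in C^\infty(\T)$, $|t_0|\le1$ and $\delta(f,t_0)>0$. Assume that $\mu(f,t_0)>0$, or that \eqref{eq} is of non-parabolic resonance type. Then there is a unique smooth solution with $u(t_0)=f$ on an interval $[t_0,t_0+T]$. The time $T$ is bounded below in terms of $\|f\|_{H^{10}}$, $\delta(f,t_0)$ and, in the first case, $\mu(f,t_0)$.
\end{lem}

\section{Preliminary lemmas}

The first lemma is the linear estimate for the diffusive regime. Let
\[
\|f\|_X:=\|f\|_{L^\infty H^{3/4}}+\|f\|_{L^2H^{7/4}}+\|f_y\|_{L^4L^\infty}.
\]
By interpolation this norm controls $\|f\|_{L^4H^{5/4}}$.

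\begin{lem}\label{L:lin}
Let $0<\mu_0\le\mu(\tau)\le\mu_0^{-1}$ and $Lf-\mu f_{yy}=g_1+g_2$. Then
\[
\|f\|_X\lesssim_{\mu_0}\|f(0)\|_{H^{3/4}}+\|g_1\|_{L^{4/3}H^{1/4}}+\|g_2\|_{L^2H^{-1/4}}.
\]
\end{lem}

\begin{proof}
The energy inequality gives the first two norms. For the third, take $\psi\in C_c^\infty(\R)$ equal to $1$ on a period. Then $L(\psi f)$ has compact support in $y$, and it is now controlled in $L^{4/3}H^{1/4}+L^2H^{-1/4}$. On the line we have \cite{KPV}
\[
\|\p_ye^{\tau\p_y^3}h\|_{L^4_\tau L^\infty_y}\lesssim\|h\|_{H^{3/4}},\qquad
\|\p_ye^{\tau\p_y^3}h\|_{L^\infty_yL^2_\tau}\lesssim\|h\|_2 .
\]
By the second bound and interpolation, the group maps $H^s$ to $L^2H^{s+1}_{loc}\cap L^4H^{s+1/2}_{loc}$. By duality, $g\mapsto\int e^{-\tau\p_y^3}g\,d\tau$ maps our forcing terms to $H^{3/4}$. We compose with the first bound and pass to the Duhamel integral by the Christ--Kiselev lemma \cite{CK}, which applies since $\frac43,2<4$.
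\end{proof}

The next two lemmas serve in the dispersive regime.

\begin{lem}\label{L:L4}
If $f$ has frequency $N$, then $\|f\|_{L^4L^4}\lesssim T^{1/8}[f]_N$.
\end{lem}

\begin{proof}
We may assume that $N>1$ and that the spectrum is positive. Let $J$ be an interval with $|J|\le1/N$. In the square of a free solution $e^{\tau\p_y^3}h$, the mode $n\approx N$ has time frequencies $n^3/4+3n(n_1-n/2)^2$, $n_1\in\mathbb Z$. An interval of length $1/|J|$ contains $O((N|J|)^{-1/2})$ of them. Hence $\|e^{\tau\p_y^3}h\|^4_{L^4(J\times\T)}\lesssim(|J|/N)^{1/2}\|h\|_2^4$.

Split $[0,T]$ into $O(N)$ such intervals on which $\|Lf\|_{L^1(J,L^2)}\le[f]_N$. By Duhamel's formula, $\|f\|^4_{L^4L^4}\lesssim\sum_J(|J|/N)^{1/2}[f]_N^4\lesssim T^{1/2}[f]_N^4$.
\end{proof}

\begin{lem}\label{L:nf}
If $f$ and $g$ have spectra in $|n|\approx N$, then
\[
\Big|\iint A_yfg\Big|\lesssim\big(T^{1/4}N^{-2}\|LA\|_{L^2L^2}+N^{-1}\|A\|_{L^\infty L^\infty}\big)[f]_N[g]_N .
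\]
\end{lem}

\begin{proof}
Integrate in time the identity
\[
3\int A_yfg=\frac d{d\tau}\int A\,If\,Ig-\int\big(LA\,If\,Ig+A\,ILf\,Ig+A\,If\,ILg\big).
\]
Use Lemma \ref{L:L4} for the term with $LA$ and Cauchy--Schwarz for the others.
\end{proof}

The last two lemmas are needed for the counterexamples. The first is a case of Yomdin's quantitative Sard theorem \cite{Yo}.

\begin{lem}\label{L:sard}
Let $\|g\|_{C^3([0,1]\times\T)}\le B$ and $0<\eta\le B$. There is $\varsigma\in[0,\eta]$ such that $|g+\varsigma|+|\nabla_{t,x}g|\gtrsim\eta^3B^{-2}$ everywhere.
\end{lem}

\begin{proof}
By scaling let $B=1$. Cover the domain by $O(r^{-2})$ squares of side $r$. On each square let $q$ be a Taylor polynomial of $g$ of degree two. The set $\{|\nabla g|\le r^2\}$ lies in the convex set $\{|\nabla q|\le Cr^2\}$, on which $q$, and hence $g$, varies by $O(r^3)$. So the numbers $\varsigma$ for which $|g+\varsigma|+|\nabla g|\le r^3$ somewhere have measure $O(r)$. Take $r$ to be a small multiple of $\eta$.
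\end{proof}

\begin{lem}\label{L:div}
Let $E$ and $V=(V_0,\dots,V_n)$ be smooth, and let $B\ge1$. Suppose that at each point of $\operatorname{supp}E$ there is $\lambda>0$ with
\[
|V|\ge\lambda/B,\qquad|\p^\alpha V|\le\lambda B,\qquad|\p^\alpha E|\le\lambda\eta\qquad(|\alpha|\le m).
\]
Then $E=\sum c_iV_i$, where the $c_i$ are smooth, linear in $E$ and supported in $\operatorname{supp}E$, and $\|c_i\|_{C^m}\lesssim_mB^{2m+1}\eta$. Moreover $c_0=0$ where $|V_0|\le|V|/4$.
\end{lem}

\begin{proof}
Let $\vartheta=1-\chi(4V_0/|V|)$ and $c=E\,(\vartheta V_0,V_1,\dots,V_n)/(\vartheta V_0^2+V_1^2+\dots+V_n^2)$. The factor multiplying $E$ is smooth for $V\ne0$ and homogeneous of degree $-1$.
\end{proof}

\section{Gauged system}\label{S:sys}

The arguments of Sections \ref{S:sys}--\ref{S:cor} are local: $t$ stays near a fixed time and $u(t)$ stays near a fixed function in $C^3$. For the computation below we modify $F$ away from the corresponding jets, so that $a>0$ everywhere and $a=1$ for large $|\omega_3|$. Then $\zeta:=\int_0^{\omega_3}a^{2/3}d\omega_3$ is a diffeomorphism of $\R$ in the variable $\omega_3$.

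Given $u$, let $\rho=a(\vec u,t)^{1/3}$ and $\ell=\av{\rho^{-1}}$. Introduce the variables
\[
y=x+I(\ell^{-1}\rho^{-1}),\qquad \tau=\int_0^t\ell^{-3}dt',\qquad\text{so that }\p_y=\ell\rho\,\p_x .
\]
From now on $I$ and $\av\cdot$ refer to $y$. The function $\mathsf x=x-y$ has mean zero in both variables. The function $B=\ell b\rho^{-2}$ satisfies $\av B=\mu$. Define
\[
G=\tfrac13IB,\qquad W=e^G\zeta(\vec u,t),\qquad V=(u_{xx},u_x,u,\mathsf x,G,\log\ell,\mu,t),
\]
and put $U=(W,V)$, $P=W_y$.

The jet $\vec u$ is a smooth function of $(U,y)$. Let $\sigma>\frac12$. Composition of $H^\sigma$ functions with $H^{\sigma+1}$ diffeomorphisms is continuous, and so is inversion of such diffeomorphisms \cite{IKT}. Hence $(u(t),t)\mapsto U$ is a homeomorphism of $H^{\sigma+3}\times\R$ onto a closed subset of $H^\sigma$.

We denote by $\cP_j$ any polynomial of degree at most $j$ in $P$ whose coefficients are smooth functions of $(U,y)$, determined by $F$. We denote by $\cK$ any expression $I\cP_3+\av{\cP_3}$, where the two polynomials may differ.

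\begin{prop}\label{P:sys}
If $u\in C([0,T],H^{25/6})$ is a solution, then
\begin{equation}\label{sys}
LU-\mu U_{yy}=\cN:=\cP_3+\sum\cP_1\cK,\qquad V_y=\cP_0,
\end{equation}
where the sum is finite.
\end{prop}

\begin{proof}
The second identity follows from the definitions. For the first, assume for now that $u$ is smooth. The chain rule gives $L=D+\Theta\p_y$, with
\[
D=\ell^3(\p_t-a\p_x^3-a_x\p_x^2),\qquad\Theta=-\ell^3y_t-\ell^2(\rho\rho_{xx}+\rho_x^2).
\]
Let $\Phi=\Phi(\vec u,t)$ and $\Phi'=\p_{\omega_3}\Phi$. In $D\Phi$ the terms with $\p_x^6u$ cancel. Collecting those with $\p_x^5u$, we find
\begin{equation}\label{DPhi}
D\Phi=\ell^3\big[(2a_x+b)\Phi'-3a(\Phi')_x\big]\p_x^5u+\cP_3=\p_y\cP_2+\cP_3 .
\end{equation}
In particular $D\Phi=\cP_3$ if $\Phi'=0$. Since $\zeta'=a^{2/3}$, we also get $D\zeta=B\zeta_{yy}+\cP_3$.

Differentiating $\Theta$ and using \eqref{DPhi} gives
\[
\Theta_y=\ell_\tau/\ell+\rho^{-1}D\rho=\ell_\tau/\ell+\p_y\cP_2+\cP_3 .
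\]
Thus $\ell_\tau/\ell=\av{\cP_3}$. The function $L\mathsf x=\Theta(1+\mathsf x_y)$ has mean zero, so $\av\Theta=\av{\mathsf x\Theta_y}=\av{\cP_3}$. Hence $\Theta=\cP_2+\cK$. The same formulas give $LB=(\Theta B)_y+\p_y\cP_2+\cP_3$, and $\av{\Theta B}=\mu\av\Theta-3\av{G\Theta_y}=\av{\cP_3}$. Therefore
\[
\mu_\tau=\av{\cP_3},\qquad 3LG=\Theta B+\cP_2+\cK .
\]
Since $\mu V_{yy}=\cP_1$, this proves \eqref{sys} for $V$. In $LW$ the coefficient of $\zeta_{yy}$ is $e^G(B-3G_y)=\mu e^G$, and the other terms have the form $\cN$. This proves \eqref{sys} for $W$.

In general $u_{xxx}\in C([0,T],W^{1,3})$. The mollified function $S_Nu$ solves \eqref{eq} with an error $e=S_NF(\vec u,t)-F(\overrightarrow{S_Nu},t)$. By Taylor's formula, as in \cite{CET}, $\|e\|_{3/2}\lesssim N^{-2}$. The transform $U^N$ of $S_Nu$ satisfies \eqref{sys}, written in the time $t$, with one more term: the derivative of the map $u\mapsto U$ in the direction $e$.

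Test this term against a smooth function of $y$, and change variables back to $x$. We obtain $\sum_{i\le3}\int\Psi_i\,\p_x^ie\,dx$, where the $\Psi_i$ are built from $\overrightarrow{S_Nu}$ by smooth functions, means and primitives. So $\|\Psi_i\|_{W^{3,3}}\lesssim1+\|S_Nu\|_{W^{6,3}}=o(N^2)$ uniformly in $t$, and the extra term tends to zero. Finally $U^N\to U$ in $CH^{7/6}\subset CW^{1,3}$, so $\cN$ converges in $CL^1$.
\end{proof}

\begin{cor}\label{C:smooth}
A solution $u\in C([0,T],H^{25/6})$ along which $\delta,\mu>0$ is smooth for $t>0$.
\end{cor}

\begin{proof}
By Duhamel's formula, if $\cN$ is locally bounded in $H^s$ for $\tau>0$, then $U$ is continuous in $H^{s'}$ for $\tau>0$ and all $s'<s+2$. Initially $\cN\in L^\infty L^1$, so $U\in H^{4/3}$. Then $P\in L^6$ and $\cN\in L^2$, so $U\in H^{7/4}$. For $\sigma>\frac32$, $U\in H^\sigma$ implies $\cN\in H^{\sigma-1}$, and we iterate. Regularity in time follows from \eqref{eq}.
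\end{proof}

\section{Gauged energy estimates}\label{S:en}

\subsection{The diffusive regime}
Let $\Gamma:=1+\|U_y\|_\infty+\|U\|_{H^{5/4}}$.

\begin{prop}\label{P:par}
Let $U_0\in H^{3/4}$ be the transform of a datum with $\mu>0$, and let $\eta>0$ be small. There are $\epsilon,T_0>0$ such that every smooth solution of \eqref{sys} on $[0,T]$, $T\le T_0$, with $\|U(0)-U_0\|_{H^{3/4}}\le\epsilon$ satisfies
\begin{equation}\label{small}
\|U-U_0\|_{L^\infty H^{3/4}}+\|U\|_{L^2H^{7/4}}+\|\Gamma\|_{L^4}\le\eta .
\end{equation}
Moreover, for $\sigma\ge\frac34$, nondecreasing $\varpi$ and $\tau'\le\tau\le T$,
\begin{equation}\label{tame}
\|U(\tau)\|_{H^\sigma_\varpi}\lesssim_\sigma1+\|U(\tau')\|_{H^\sigma_\varpi}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\|U\|_{H^{3/4}}\lesssim1$. Then $\|P\|_2^2\lesssim\|U\|_{H^{5/4}}$, so
\begin{equation}\label{K}
\|\cK\|_{W^{1,1}}\lesssim1+\|P\|_2^2\|P\|_\infty\lesssim\Gamma^2 .
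\end{equation}
The space $H^{1/4}\cap L^\infty$ is an algebra containing $W^{1,1}$. Hence $\|\cN\|_{H^{1/4}}\lesssim\Gamma^3$.

Take a smooth $U_1$ within $\epsilon$ of $U_0$ in $H^{3/4}$. As long as $z=\|U-U_1\|_X$ is small, $\mu$ stays comparable to its initial value, and Lemma \ref{L:lin} gives $z\le C\epsilon+Cz^3+C(U_1)T^{1/2}$. A continuity argument proves \eqref{small}.

Now let $s=\sigma-\frac12$ and $Y=1+\|U\|_{H^{s+1}_\varpi}$. By \eqref{prod}, $\|\cP_j\|_{H^s_\varpi}\lesssim\Gamma^{j-1}Y$ for $j\ge1$. We claim that $\|\cK\|_{H^{s+1/8}}\lesssim\Gamma Y$. If $s\le\frac34$, put $\frac1p=\frac54-s$. Then $L^p\subset H^{s-7/8}$, and
\[
\|\cP_3\|_p\lesssim\Gamma(1+\|P\|_{2p}^2)\lesssim\Gamma(1+\|U\|_{H^{s/2+7/8}}^2)\lesssim\Gamma Y .
\]
If $s>\frac34$, then $\|\cP_3\|_{H^{s-3/4}}\lesssim\Gamma^2(1+\|U\|_{H^{s+1/4}})$. Interpolation with $H^{3/4}$ gives $\Gamma\lesssim Y^\theta$ and $\|U\|_{H^{s+1/4}}\lesssim Y^{1-\theta}$, where $\theta=3/(4s+1)$. This proves the claim.

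With \eqref{K} we obtain $\|\cN\|_{H^s_\varpi}\lesssim\Gamma^2Y$. Therefore
\[
\frac d{d\tau}\|U\|^2_{H^\sigma_\varpi}+c\|U\|^2_{H^{\sigma+1}_\varpi}\le C\Gamma^2Y^2\le c\|U\|^2_{H^{\sigma+1}_\varpi}+C'\Gamma^4(1+\|U\|^2_{H^\sigma_\varpi}),
\]
and Gronwall's inequality gives \eqref{tame}.
\end{proof}

\subsection{The dispersive regime}\label{S:disp}
Let $\mu=0$, and let $U\in C([0,T],H^{3/2})$ be a solution of \eqref{sys} of norm at most $R$. Constants may depend on $R$ and $s$. We denote by $\Lambda$ any function of $\tau$ with $\|\Lambda\|_{L^4}\lesssim1$. Set
\[
e_N=N^{1/2}[P_N]_N,\quad c_N=N^{-1/4}+\sum_K\min\Big(\frac KN,\frac NK\Big)^{1/4}e_K,\quad\epsilon_N=T^{1/4}+N^{-1/8}.
\]
Since $P$ is bounded in $H^{1/2}$, $\cN$ is bounded in $H^{3/8}$. Thus $[P_N]_N\lesssim N^{-3/8}$, and Lemma \ref{L:L4} gives $\|P_N\|_{L^4L^\infty}\lesssim N^{-1/8}$. Interpolating with $\|P_N\|_{L^\infty L^\infty}\lesssim1$, we get $\|P\|_{L^qL^\infty}\lesssim1$ for all $q<\infty$. By \eqref{prod} and $V_y=\cP_0$, we then have for $s\ge\frac12$
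\begin{equation}\label{crude}
\|U\|_{H^{s+1}_\varpi}\lesssim1+\|P\|_{H^s_\varpi},\qquad\|\cN\|_{H^s_\varpi}\le\Lambda(1+\|P\|_{H^s_\varpi}).
\end{equation}
In particular $e_N\le c_N\lesssim1$.

\begin{prop}\label{P:disp}
Let $s\ge\frac12$ and assume that $\cE:=1+\|N^{s-1/2}\varpi(N)e_N\|_{\ell^2}$ is finite. Then
\begin{equation}\label{dispE}
\sum_NN^{2s}\varpi(N)^2\|P_N\|^2_{L^\infty L^2}\le\|P(0)\|^2_{H^s_\varpi}+CT^{1/32}\cE^2,
\end{equation}
and $\cE\lesssim1+\|P(0)\|_{H^s_\varpi}$. Without any finiteness assumption, $\|c_N\|_{\ell^2}\lesssim1$.
\end{prop}

We need the following lemma, which is proved in Section \ref{S:lem}.

\begin{lem}\label{L:multi}
Let $\beta=\cP_0$ and $Q=P+\mathrm{const}$.
\begin{enumerate}
\item If $A=S_{N^\flat}\beta\,(S_{N^\flat}Q)^2$, then
\[
\Big|\iint\Delta_N(Af_y)f_N\Big|+\Big|\iint\Delta_N(A_yf)f_N\Big|\lesssim\epsilon_N\sum_{N/4\le J\le4N}[f_J]_J^2 .
\]
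\item If $f^i$ has frequency $N_i$ and $N_1\ge N_2\ge N_3$, then for every $K$
\[
\Big|\iint\beta\,S_KQ\,f^1f^2f^3\Big|\lesssim\epsilon_{N_1}N_3^{-1/2}c_{N_3}\prod_i[f^i]_{N_i}.
\]
\end{enumerate}
If $\tilde U$ is a second such solution, the same holds for any affine combination $Q$ of $P$ and $\tilde P$, with $e_N$ replaced by $e_N+\tilde e_N$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{P:disp}]
For $N\le2^{10}T^{-1/4}$ it suffices to use
\begin{equation}\label{low}
\|P_N\|_{L^\infty L^2}\le\|P_N(0)\|_2+CT^{1/4}[P_N]_N .
\end{equation}
For larger $N$ we have $\epsilon_N\lesssim T^{1/32}$, and we use $\frac d{d\tau}\|P_N\|_2^2=2\int\Delta_N(\p_y\cN)P_N$, where $\cN$ now means the $W$ component.

We have $\p_y(\cP_1\cK)=\gamma P_y+\mathcal R$ with $\gamma=\cP_0\cK$, $\|\gamma_y\|_\infty\le\Lambda$ and $\|\gamma_y\|_{H^s_\varpi}+\|\mathcal R\|_{H^s_\varpi}\le\Lambda\cE$. By \eqref{comm} and an integration by parts, these terms contribute $O(T^{1/2}\cE^2)$ to \eqref{dispE}.

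Four translates of $P^3$ span the cubic polynomials. So it remains to estimate $\iint\beta Q^3g$, where $Q=P+\mathrm{const}$ and $g=\p_y\Delta_NP_N$. Note that $[g]_N\lesssim N^{1/2}e_N$. With $S=S_{N^\flat}$, write
\[
Q^3=(SQ)^2(3Q-2SQ)+\sum_{K_1\ge K_2>N^\flat}Q_{K_1}Q_{K_2}\Pi_{K_1,K_2},
\]
where $\Pi_{K_1,K_2}$ is a bounded linear combination of $S_{K_2}Q$ and $S_{K_2/2}Q$. By Lemma \ref{L:multi}(2), the sum contributes at most
\[
C\epsilon_NN^{-1}e_N\sum_{K>N^\flat}(N/K)^{1/2}e_K .
\]
In the first term, replacing $\beta$ by $S\beta$ costs $\int\Lambda N\|\beta-S\beta\|_2\|P_N\|_2\,d\tau$. What is left equals $-3\iint\Delta_N\p_y(AP)P_N$, and Lemma \ref{L:multi}(1) applies to it. Multiply these three bounds by $N^{2s}\varpi(N)^2$ and sum. Schur's test and $\|\beta\|_{H^{s+1}_\varpi}\lesssim\cE$ give \eqref{dispE}.

By \eqref{crude} and \eqref{dispE}, $\cE\lesssim1+\|P(0)\|_{H^s_\varpi}+T^{1/64}\cE$. This bounds $\cE$ for $T\le T(R,s)$, and by iteration for $T\le1$. Finally take $s=\frac12$ and $\varpi(N)=\min(1,N_0/N)^{1/8}$. Then $\cE$ is finite because $e_N\lesssim1$. Letting $N_0\to\infty$ gives the last assertion.
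\end{proof}

\section{Gauged energy estimates for the difference of two solutions}\label{S:diff}

\begin{prop}\label{P:diff}
\begin{enumerate}
\item If $U,\tilde U$ are as in Proposition \ref{P:par} and $\eta$ is small, then $\|U-\tilde U\|_X\lesssim\|U(0)-\tilde U(0)\|_{H^{3/4}}$.
\item If $U,\tilde U$ are as in Subsection \ref{S:disp}, then $\|U-\tilde U\|_{L^\infty H^{1/2}}\lesssim\|U(0)-\tilde U(0)\|_{H^{1/2}}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $f=U-\tilde U$, and write $\Gamma$ for $\Gamma+\tilde\Gamma$. As in \eqref{K}, $\|\cK-\tilde\cK\|_{W^{1,1}}\lesssim\Gamma^2\|f\|_\infty+\Gamma\|f_y\|_\infty$. Hence
\[
\|\cN-\tilde\cN\|_{H^{1/4}}\lesssim\Gamma^3\|f\|_{H^{3/4}}+\Gamma^2(\|f_y\|_\infty+\|f\|_{H^{5/4}}).
\]
Since $\mu$ is a component of $U$, we also have $\|(\mu-\tilde\mu)\tilde U_{yy}\|_{L^2H^{-1/4}}\lesssim\eta\|f\|_X$. Lemma \ref{L:lin} gives $\|f\|_X\lesssim\|f(0)\|_{H^{3/4}}+\eta\|f\|_X$.

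(2) Let $f=W-\tilde W$, $d_N=N^{1/2}[f_N]_N$ and $\cD=\|d_N\|_{\ell^2}+\|V-\tilde V\|_{L^\infty H^{1/2}}<\infty$. It is enough to prove
\begin{equation}\label{goal}
\cD\lesssim\|U(0)-\tilde U(0)\|_{H^{1/2}}+T^{1/64}\cD .
\end{equation}
By Proposition \ref{P:disp} and Lemma \ref{L:L4}, $P$ and $\tilde P$ are bounded in $L^qB^{1/2}_{p,2}$ for $\frac1p+\frac1q=\frac12$, $4\le q<\infty$. Use \eqref{mult} and the identity $2(Q^3-\tilde Q^3)=(Q^2+\tilde Q^2+(Q+\tilde Q)^2)f_y$. We get
\[
\cN-\tilde\cN=\sum\beta Q^2f_y+\gamma f_y+\mathcal R,\qquad\|\mathcal R\|_{H^{1/2}}+\|\cN-\tilde\cN\|_{H^{-1/2}}\le\Lambda\cD,
\]
where $\|\gamma_y\|_\infty\le\Lambda$ and each $Q$ is an affine combination of $P,\tilde P$.

This controls the part of $d_N$ involving $Lf_N$, as well as $\|V-\tilde V\|_{L^\infty H^{-1/2}}$. From $V_y=\cP_0$ and interpolation, $\|V-\tilde V\|_{H^1}\lesssim\|f\|_2+\|V-\tilde V\|_{H^{-1/2}}$. It remains to estimate $\sum N\|f_N\|^2_{L^\infty L^2}$. Low frequencies are treated as in \eqref{low}, and the terms $\gamma f_y+\mathcal R$ by \eqref{comm}. We are left with
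\[
\sum_{N>2^{10}T^{-1/4}}N\sup_{T'}\Big|\sum_J\iint\beta Q^2\,\p_yf_J\,\Delta_Nf_N\Big| .
\]
Let $N_*=\max(N,J/8)$ and $S=S_{N_*^\flat}$, and write
\[
Q^2=(SQ)^2+\sum_{K>N_*^\flat}Q_K(S_KQ+S_{K/2}Q).
\]
By Lemma \ref{L:multi}(2), the sum over $K$ contributes $O(\epsilon_Nc_Jc_Nd_Jd_N)$ for each pair $(N,J)$. Since $\|c_N\|_{\ell^2}\lesssim1$, the total is $O(T^{1/32}\cD^2)$.

In the term $(SQ)^2$, replacing $\beta$ by $S\beta$ costs $\int\Lambda\min(N,J)\|f_J\|_2\|f_N\|_2\,d\tau$, because $\|\beta-S\beta\|_\infty\lesssim N_*^{-1}$. This is summable by Schur's test. After the replacement the terms $J>8N$ vanish. The others add up to $\iint\Delta_N(Af_y)f_N$, which is covered by Lemma \ref{L:multi}(1). This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Let $\sigma=k-3$. We first obtain uniform bounds for smooth data near $\phi$. In the diffusive regime they are given by Proposition \ref{P:par}. In the dispersive regime, suppose that $\|U\|_{L^\infty H^{3/2}}\le R$ on $[0,T]$. Then $\|U(\tau)-U(0)\|_{H^{-3/2}}\le C(R)T$, so $\|U(\tau)-U(0)\|_{H^1}\le C(R)T^{1/6}$. Together with \eqref{dispE} and $V_y=\cP_0$, this improves the bound to $R/2$ if $R$ is large and $T\le T(R)$. A continuity argument removes the supposition, and Proposition \ref{P:disp} with \eqref{crude} gives \eqref{tame}.

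In both regimes, then, $u$ stays close to $\phi$ in $C^3$, and all its Sobolev norms stay bounded. By Lemma \ref{L:Roy}, the solutions with smooth data in a small neighborhood $\mathcal O$ exist on a common $\tau$-interval. Since $\ell\approx1$, they exist on a common $t$-interval.

Next we prove existence and continuous dependence. Let smooth data $\phi_n$ converge in $H^k$ to an element of $\mathcal O$. Then $U_n(0)$ converges in $H^\sigma$, so it is bounded in $H^\sigma_\varpi$ for some weight increasing to infinity. By \eqref{tame}, $U_n$ is bounded in $L^\infty H^\sigma_\varpi$. By Proposition \ref{P:diff} it is Cauchy in $CH^{1/2}$, and hence in $CH^\sigma$. Undoing the transformation, $u_n$ converges in $C([0,T],H^k)$, and the limit solves \eqref{eq}. This holds for every such sequence, so the solution map extends continuously to $\mathcal O\cap H^k$.

For parabolic smoothing, fix $\tau_0>0$. By \eqref{small}, $\|U_n(\tau_n)\|_{H^{7/4}}\le\tau_0^{-1/2}$ for some $\tau_n\le\tau_0$. By \eqref{tame}, $U_n$ is bounded in $H^{7/4}$ for $\tau\ge\tau_0$. So $u\in C((0,T],H^{25/6})$, and Corollary \ref{C:smooth} applies.

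It suffices to prove uniqueness locally in time. In the dispersive regime, $\mu=0$ along any $H^{9/2}$ solution, by density. Propositions \ref{P:sys} and \ref{P:diff}(2) give $U=\tilde U$. In the diffusive regime both solutions are smooth for $t>0$, by Corollary \ref{C:smooth}. Apply Proposition \ref{P:diff}(1) with initial time $\tau_0>0$ and let $\tau_0\to0$. Again $U=\tilde U$. Since $U$ determines $t$, $x$ and $u$, we conclude that $u=\tilde u$. \qed

\section{Proof of Corollary \ref{C1}}\label{S:cor}

Let $\mu(\phi,0)>0$, and let $u\in C([-T,0],H^{25/6})$ be a solution. By continuity, $\delta,\mu>0$ on some interval $[-T',0]$. Corollary \ref{C:smooth} on this interval shows that $\phi$ is smooth, a contradiction. The other case follows by reflection. \qed

\section{Proof of Theorem \ref{T3}}

The notation of Sections \ref{S:sys}--\ref{S:cor} is no longer in force. All $C^m$ norms are taken in $(t,x)$. We write $M\ll M'$ to mean that $M'$ is chosen sufficiently large in terms of $M$.

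\subsection{The diffusive regime}
Fix $0<\epsilon<\frac{15}4-k$. Fix $\kappa\in C^\infty(\T)$ with $0\le\kappa\le1$, $\kappa=0$ on $[-1,1]$ and $\kappa=1$ on $[2,4]$. For large $N$ put $s=N^2t$ and $S=\log^2N$. The next lemma, proved in Section \ref{S:lem}, provides a wave packet $h$ and an unstable mode $\psi$.

\begin{lem}\label{L:packet}
Given $M_1,M_2\ge1$ and large $N$, there are a function $\cW(s)>0$ and smooth real $h,\psi$ on $[0,1]\times\T$, supported in $\{s\le S,\ |x-3s|\le2N^{\epsilon-1/2}\}$ modulo $2\pi$, with the following properties. Let $\cL=\p_t-(1-3\kappa h_{xxx}^2)\p_x^3-\p_x^2$.
\begin{enumerate}
\item $h_t-h_{xxx}-h_{xx}+\kappa h_{xxx}^3$ and $\cL\psi$ are $O(N^{-M_2})$ in $C^{M_2}$.
\item $\|h\|_{L^\infty H^k}\le N^{-\epsilon/2}$. For $|\alpha|\le M_2$, $|\p^\alpha h|\le N^{3|\alpha|}$ and $|\p^\alpha\psi|\le N^{3|\alpha|+1}\cW$.
\item $\cW\le1$ for $s\le\frac13$, and $\cW\le N^{M_1}$ for all $s\le S$. On the set $\Sigma=\{3\le s\le7,\ |x-3s|\le N^{-1/2}\}$ we have $|\psi|+|\psi_x|\ge\cW\ge N^{M_1/7}$.
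\end{enumerate}
\end{lem}

Let $J_N$ be the time interval $\frac1{10}\le s\le S$. We use $\psi$ to amplify a constant.

\medskip
\underline{Claim}: Given $M$, for suitable $M_1,M_2\ge M$ and large $N$, there is a smooth solution of $\cL v=\sum_{i=0}^3c_i\p_x^iv$ with $\|v\|_{C^M}\le N^{C(M)}$. It equals a constant in $[1,2]$ before $J_N$ and a constant $\ge N$ after $J_N$. The $c_i$ are smooth and supported in $J_N$, and $\|c_i\|_{C^M}\le N^{-M}$.

\begin{proof}
Let $M\ll M_0\ll M_1\ll M_2$. Take $\varrho_0\in C_c^\infty((4\pi-1,6\pi+1))$ whose $2\pi$-translates sum to $1$. It is locally constant on $\operatorname{supp}\kappa$. Put $\varrho=\sum_{j\le p}\frac{t^j}{j!}(\p_x^3+\p_x^2)^j\varrho_0$ with $p\gg M_2$. The translates of $\varrho$ also sum to $1$.

Let $\chi_1$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Let $b-1$ be the periodization of $(N-1)\varrho(t,x)\chi_1(N^{1/2}(3s-x))$. Then $b=1$ for $s\le3$ and $b=N$ for $s\ge7$. Define
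\[
v=\varsigma+b+N^{-M_0}\chi_1(20s-3)\psi .
\]
By Lemma \ref{L:sard} we can choose $\varsigma\in[0,1]$ so that $|v|+|\nabla v|\ge N^{-3M_1}$.

We have $\cL v=E_1+E_2+E_3$, with all three terms supported in $J_N$. We apply Lemma \ref{L:div} to each, with $V=(v,v_x,v_{xx},v_{xxx})$.

The term $E_1$ comes from the time cutoff of $\psi$. It is $O(N^{C(M)-M_0})$ in $C^M$. On its support $v\ge\frac12$ and the derivatives of $V$ are bounded. Take $\lambda=1$.

The term $E_2$ comes from the cutoff in $b$. It is supported in $\Sigma$ and is $O(N^{C(M)})$ in $C^M$. Take $\lambda=N^{-M_0}\cW\ge N^{M_1/7-M_0}$ and $B=N^{C(M)}$.

The remainder $E_3$ is $O(N^{-M_2})$ in $C^M$. Off the supports of $E_1$ and $E_2$ we have $|v_t|\lesssim|V|+|E_3|$. Hence $|V|\gtrsim N^{-3M_1}$ everywhere. Take $\lambda=1$ and $B=N^{4M_1}$.
\end{proof}

Let $N_j=2^{j^2}$ for $j\ge j_0$, with $j_0$ large, so that the intervals $J_{N_j}$ are disjoint. Apply the claim with $N=N_j$ and with $M$ tending to infinity slowly with $j$. Let $u=\sum h_j$. It belongs to $C([0,1],H^k)$ and is smooth for $t>0$. As long as $h_j\ne0$, each $h_i$ with $i<j$ is still supported in $[-1,1]$, where $\kappa=0$. So the packets do not interact, and
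\[
f:=u_t-u_{xxx}-u_{xx}+\kappa u_{xxx}^3
\]
is the sum of their errors. It is smooth on $[0,1]\times\T$.

Concatenate constant multiples of the $v_j$ into one function $v$, and let $c_i$ be the sum of the corresponding coefficients. The multiple used on $J_{N_j}$ is at most $\prod_{j_0<i\le j}(2/N_i)$, which decays faster than any power of $N_j$. If $M$ grows slowly enough, $v$ and the $c_i$ are therefore smooth and vanish to infinite order at $t=0$. Each derivative of $u$ grows at most like a power of $1/t$. Hence
\[
F=\omega_3+\omega_2-\kappa\omega_3^3+f+\sum_{i=0}^3c_i(\omega_i-\p_x^iu)+\kappa(3u_{xxx}v_{xxx}+v_{xxx}^2)(\omega_3-u_{xxx})
\]
is smooth for $0\le t\le1$, and we extend it smoothly to all $t$. Both $u$ and $u+v$ solve \eqref{eq} with $\phi=u(0)$. At $t=0$ we have $\p_{\omega_3}F=\p_{\omega_2}F=1$ along $\phi$. This proves part (1). \qed

\subsection{The dispersive regime}
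Here the waves do not decay, so we add them one at a time. We work on $t\le1$, with
\[
F=\omega_3+p_3\omega_3^3+p_2\omega_3^2+c_3\omega_3+c_1\omega_1+c_0\omega_0+f .
\]
Let $\|F\|_m$ be the sum of the $C^m$ norms of the six coefficients.

An \emph{$(m,K)$-configuration} consists of such an $F$ with smooth coefficients, two smooth solutions $u$ and $u+v$, and a smooth nondecreasing function $0<\sigma(t)\le1$, such that:
\begin{enumerate}
\item[(a)] For $t\le2/K$, $F=\omega_3$, the functions $v\ge\sigma$ are constants, and $\sigma\le\exp(-\log^3K)$.
\item[(b)] $\|F\|_m$ and the $C^m$ norms of $u$, $v/\sigma$ and $\sigma_t/\sigma$ are at most $K$.
\item[(c)] $|(v,v_x,v_{xxx})|\ge\sigma/K$ everywhere, and $c_0=\sigma_t=0$ wherever $|v|\le\sigma/K$.
\end{enumerate}
It is \emph{small} if $\|F\|_1+\|u\|_{L^\infty H^4}+\|v\|_{L^\infty H^4}$ is below a small absolute constant. In that case $\frac12\le a\le\frac32$ along both solutions.

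\begin{prop}\label{P:step}
For each $M\ge2$ there is $m(M)$ with the following property. Let $m_*$ be arbitrary and $K\ge\bar K(M,m_*)$, and put $K_*=\exp(\log^3K)$. For every small $(m(M),K)$-configuration there is an $(m_*,K_*)$-configuration with $\sigma_*\le\sigma$ such that:
\begin{enumerate}
\item the coefficients of $F_*-F$ in $C^M$, and $u_*-u$, $v_*-v$ in $L^\infty H^{9/2-1/M}$, have norms at most $1/K$;
\item $|v_*-v|\le\sigma/K$ for $t\ge2/K$.
\end{enumerate}
\end{prop}

We first deduce part (2) of Theorem \ref{T3}. Start from $F=\omega_3$, $u=0$ and $v=\sigma=\exp(-\log^3K_0)$, with $K_0$ large. Iterate the proposition, letting $M^{(j)}\to\infty$ so slowly that $K_j\ge\bar K(M^{(j)},m(M^{(j+1)}))$. Since $\sum1/K_j$ is small, all the configurations are small.

The coefficients converge in $C^\infty$, and we extend them smoothly beyond $t=1$. The solutions converge in $CH^k$ for every $k<\frac92$. By (a) and (b), the limit $v$ vanishes for $t\le0$. At $t=2/K_j$ we have $v\ge\sigma_j(1-\sum_{i\ge j}1/K_i)>0$. This proves the theorem. \qed

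\medskip
To prove the proposition, fix $M\ll M_1\ll M_2\ll m(M)$ and put
\[
d=\lceil\exp(\log^2K)\rceil,\qquad N=d^2,\qquad n_\pm=d^2\pm d-1,\qquad\eta=N^{-M_1}.
\]
The exponent in $K^C$ may depend on $M_1$ and $M_2$. In any case $K^C=N^{o(1)}$. The exponent in $N^{C(M)}$ does not depend on them. We call a function \emph{negligible} if it is $O(N^{-M_2})$ in $C^{M_2}$. Let $\theta=Nx-N^3t$ and $\theta_\pm=n_\pm x-n_\pm^3t$. The construction rests on the identity
\begin{equation}\label{res}
\vartheta:=2\theta-\theta_+-\theta_-=2x-2t ,
\end{equation}
which shows that a slowly varying coefficient can make these three waves resonate. Define the Airy solutions
\[
h[z]=2N^{-9/2}\Re(ze^{i\theta}),\qquad\psi[\zeta]=\zeta_+(N/n_+)^{3/2}e^{i\theta_+}+\zeta_-(N/n_-)^{3/2}e^{-i\theta_-}.
\]
A \emph{window} is a time interval of length $K^{-2}$. Let $\kappa_0=K^{-C_0}$ with $C_0\gg M$. We need two lemmas, proved in Section \ref{S:lem}. In both, the derivative bounds are for $i+j\le M_2$.

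\begin{lem}\label{L:window}
Let $J$ be a window, $\frac12\le\kappa_0|z|^2\le1$ and $|\zeta_+|=|\zeta_-|=r$. Choose a sign $\pm$. There are a real $\kappa$ supported in $J$ with $\|\kappa\|_{C^j}\lesssim_j\kappa_0K^{2j+2}$, a real $h$ and a complex $\psi$ such that
\[
h_t-h_{xxx}-\kappa h_{xxx}^3\qquad\text{and}\qquad r^{-1}\big(\psi_t-(1+3\kappa h_{xxx}^2)\psi_{xxx}\big)
\]
are negligible, and $N^{9/2}|\p_t^i\p_x^jh|+r^{-1}|\p_t^i\p_x^j\psi|\le K^CN^{3i+j}$. Before $J$, $(h,\psi)=(h[z],\psi[\zeta])$. After $J$, $(h,\psi)=(h[z'],\psi[\zeta'])$, where
\[
|z'-z|\le1/N,\qquad|\zeta'_+|=|\zeta'_-|=r',\qquad2\le(r'/r)^{\pm1}\le5 .
\]
\end{lem}

\begin{lem}\label{L:cont}
Take a small $(m(M),K)$-configuration, and let $\frac12\le\kappa_0|z|^2\le1$. There are real $h,\tilde h$ and $G=g_3\omega_3+g_1\omega_1+g_0\omega_0+g$ such that:
\begin{enumerate}
\item For $t\le2/K$, $h=\tilde h=h[z]$ and $G=0$.
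\item The coefficients of $G$ are $O(N^{-2})$ in $C^{M_2}$, and $g_0=0$ where $|v|\le\sigma/4K$.
\item $|\p_t^i\p_x^j(h,\tilde h)|+N^{-3}\sigma^{-1}|\p_t^i\p_x^j(\tilde h-h)|\le K^CN^{3i+j-9/2}$.
\item $u+h$ and $u+v+\tilde h$ solve the equation with nonlinearity $F+G$ up to errors $E,\tilde E$, where $E$ and $(\tilde E-E)/\sigma$ are negligible.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{P:step}]
\emph{Step 1: the times $t\le2/K$.} We set
\[
F^\sharp=\omega_3+\kappa(\omega_3-u_{xxx})^3,\qquad u^\sharp=u+h,\qquad v^\sharp=b(t)+\sigma^\sharp(t)\Re\psi .
\]
For $t\le1/K$ let $\kappa=\psi=0$ and $h=h[z]$ with $\kappa_0|z|^2=\frac34$. A \emph{cycle} consists of the following consecutive windows:
\begin{enumerate}
\item[(i)] one in which $\psi[(\eta,\eta)]$ is switched on by a time cutoff;
\item[(ii)] windows of Lemma \ref{L:window} with the sign $+$, until $r\ge1/\eta$;
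\item[(iii)] one in which $b$ increases smoothly to twice its value;
\item[(iv)] windows of Lemma \ref{L:window} with the sign $-$, until $r\le\eta$;
\item[(v)] one in which $\psi$ is switched off;
\item[(vi)] one in which $\sigma^\sharp$ increases smoothly to twice its value.
\end{enumerate}
Outside (ii) and (iv), $\kappa=0$. The functions $b$ and $\sigma^\sharp$ vary only in (iii) and (vi) respectively.

Run $\lceil2\log^9K\rceil$ cycles. They use $O(\log^{11}K)$ windows, so they fit inside $(1/K,2/K)$, and $z$ changes by $o(1)$. Normalize $b$ and $\sigma^\sharp$ so that their final values are the constants $v$ and $\sigma$. Then $\sigma^\sharp\le b\le2K\sigma^\sharp$, and initially $\sigma^\sharp\le\exp(-\log^3K_*)$. By the choice of $C_0$, the coefficients of $F^\sharp-F$ are $O(K^{-2})$ in $C^M$.

\emph{Step 2: the times $t\ge2/K$.} Apply Lemma \ref{L:cont} with the final value of $z$. Put $F^\sharp=F+G$, $u^\sharp=u+h$, $v^\sharp=v+\tilde h-h$ and $\sigma^\sharp=\sigma$.

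Now mollify $u^\sharp$, $v^\sharp$, $\sigma^\sharp$ and the coefficients of $F^\sharp$, on all of $t\le1$. Use a nonnegative kernel that looks only at the past, at scale $N^{-M_3}$ with $M_3\gg M_2$. Call the results $u_*$, $v^\sharp$, $\sigma_*$ and $F^\sharp$. In $C^M$, this changes the error of $u^\sharp$ by $O(N^{-M_2})$, and the difference of the two errors by $O(N^{-M_2}\sigma_*)$. After it, derivatives of every order are bounded by powers of $N$ (times $\sigma_*$, for $v^\sharp$ and $\sigma_*$).

\emph{Step 3: removal of the errors.} We have $\|v^\sharp/\sigma_*\|_{C^{M+3}}\le N^{C(M)}/\eta$. By Lemma \ref{L:sard} there is $\varsigma\in[0,\eta]$ such that $v_*:=v^\sharp+\varsigma\sigma_*$ satisfies
\begin{equation}\label{generic}
|v_*/\sigma_*|+|\nabla(v_*/\sigma_*)|\ge\eta^6 .
\end{equation}
Let $V=(v_*,\p_xv_*,\p_x^3v_*)$. The difference between the errors of $u_*+v_*$ and $u_*$ is $E_1+E_2$, where $E_2/\sigma_*=O(N^{-M_2/2})$ in $C^M$. The terms of Step 1 that are nonlinear in $\psi$ belong to $E_2$, because there $\sigma\le\exp(-\log^3K)$ is smaller than any fixed power of $1/N$. The part $E_1$ consists of three kinds of terms.

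The first kind comes from the cutoffs (i) and (v). There $v_*\ge\sigma_*/2$ and $r\le\eta$. Put $\lambda=\sigma_*$.

The second kind is $b_t$, in (iii). There
\[
\Re\psi=r\sum_\pm(N/n_\pm)^{3/2}\cos\alpha_\pm,\qquad\p_x\alpha_\pm=n_\pm,\qquad r\approx1/\eta .
\]
Suppose that the first and third $x$-derivatives of this function are both at most $r/N$ in absolute value. Since $n_+^2-n_-^2\approx N^{3/2}$, this forces $|\sin\alpha_\pm|\lesssim N^{-3/2}$. The two amplitudes differ by about $rN^{-1/2}$, so $|\Re\psi|\gtrsim rN^{-1/2}$. In all cases, then, $|V|\gtrsim\sigma_*/(N\eta)$. Put $\lambda=\sigma_*/\eta$.

The third kind is $\varsigma(\p_t\sigma_*-c_0^\sharp\sigma_*)$. By (c), (vi) and Lemma \ref{L:cont}, it is supported where $|v_*|\ge\sigma_*/8K$, away from $\psi$. Put $\lambda=\sigma_*$.

In each case Lemma \ref{L:div} applies with $B=N^{C(M)}$, and it gives coefficients that are $O(N^{C(M)}\eta)$ in $C^M$. Off the support of $E_1$ we have $|\p_tv_*|\lesssim|V|+|E_2|$. Hence \eqref{generic} gives $|V|\ge\eta^7\sigma_*$ everywhere. So Lemma \ref{L:div} applies to $E_2$ as well, with $\lambda=\sigma_*$ and $B=\eta^{-7}$.

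We have shown that $E_1+E_2=\sum_{i=0,1,3}\hat c_i\p_x^iv_*$, with $\|\hat c_i\|_{C^M}\le\eta^{1/2}$. Define $F_*$ by adding to $F^\sharp$ the error of $u_*$ and the sum $\sum\hat c_i(\omega_i-\p_x^iu_*)$. Then $u_*$ and $u_*+v_*$ are exact solutions.

All errors vanish for $t\le1/K$, which gives (a). The norms in (b) are at most $N^{C(M_3,m_*)}\le K_*$. Property (c) follows from $|V|\ge\eta^7\sigma_*$, the support of the third kind of term, and the last assertion of Lemma \ref{L:div}. Finally, (1) and (2) follow from the bounds in Lemmas \ref{L:window} and \ref{L:cont}, since $K^CN^{-1/M}=o(1/K)$.
\end{proof}

\section{Proof of Lemmas}\label{S:lem}

\subsection{Proof of Lemma \ref{L:multi}}
We use the notation of Subsection \ref{S:disp}, with Lebesgue norms in space-time. By \eqref{sys}, $\beta$ is bounded in $H^{3/2}$ and $L\beta$ in $H^{-3/2}$. Let $S=S_{M^\flat}$, $\lambda=\log(2M)$ and $j\ge1$. Bernstein's inequality and Lemma \ref{L:L4} give
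\begin{gather*}
\|\beta-S\beta\|_\infty\lesssim M^{-1},\qquad\|\p_y^jS\beta\|_\infty\lesssim\lambda M^{j-1},\qquad\|LS\beta\|_\infty\lesssim M^2,\\
\|Q\|_4\lesssim1,\qquad\|SQ\|_\infty\lesssim\lambda,\qquad\|LSQ\|_2\lesssim M^{1/2},\\
\|Q-SQ\|_4\lesssim M^{-1/2}c_M,\qquad\|\p_y^jSQ\|_4\lesssim M^{j-1/2}c_M .
\end{gather*}
The same bounds hold for $\Pi=S_KQ$ in place of $Q$. When $L$ acts on a product, either it falls on one factor, or three derivatives are shared among at least two factors.

(1) With $M=N$, these bounds give $\|LA\|_2\lesssim N^2$ and $\|A\|_\infty\lesssim\lambda^2$. By Lemma \ref{L:nf},
\[
\Big|\iint A_ygg'\Big|\lesssim\epsilon_N[g]_N[g']_N
\]
whenever $g,g'$ have spectra in $|n|\approx N$. This is uniform under translations of each factor. Only the pieces $f_J$ with $N/4\le J\le4N$ contribute, so the second integral is settled. For the first, write
\[
\int\Delta_N(Af_y)f_N=\int[\Delta_N,A]f_y\,f_N-\frac12\int A_yf_N^2 .
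\]
If $k_N$ is the kernel of $\Delta_N$ on $\R$, the commutator is
\[
-\int_\R\int_0^1hk_N(h)A_y(y-\theta h)f_y(y-h)\,d\theta\,dh .
\]
Since $\|hk_N\|_{L^1}\lesssim N^{-1}$, the same estimate applies.

(2) Let $M=N_3$. We have $\|\beta\Pi-S\beta\,S\Pi\|_4\lesssim M^{-1/2}c_M$. By H\"older's inequality and Lemma \ref{L:L4}, we may replace $\beta\Pi$ by $S\beta\,S\Pi$. The new integral vanishes unless $M\ge2^{10}$ and $N_1\approx N_2$. The function $S\beta\,S\Pi\,f^3$ then has spectrum in $|n|\approx M$. Let $A=I(S\beta\,S\Pi\,f^3)$. Using $c_M\ge M^{-1/4}$, we find
\[
\|LA\|_2\lesssim M^{3/2}c_M[f^3]_M,\qquad\|A\|_\infty\lesssim\lambda M^{-1/2}[f^3]_M .
\]
Now apply Lemma \ref{L:nf} with $N=N_1\ge M$. \qed

\subsection{Proof of Lemma \ref{L:packet}}
We work on $\R$ and periodize at the end. Put
\[
\xi=N^{1/2}(x-3s),\qquad\eta=N^{-\epsilon}\xi,\qquad\theta=Nx-N^3t,\qquad\Gamma=M_1\log N .
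\]
A \emph{profile} is a finite sum $\sum_{l\text{ odd}}H_l(s,\eta)e^{il\theta}$, for $0\le s\le S$. It has \emph{size} $\rho(s)$ if each derivative of each $H_l$ is bounded by $\rho(s)$ times a power of $\log N$. For $h=N^{-7/2}H$, the error multiplied by $N^{3/2}$ is
\begin{multline}\label{prof}
-N(\p_\theta+\p_\theta^3)H-3N^{1/2}(1+\p_\theta^2)\p_\xi H\\
+(\p_s-\p_\theta^2-3\p_\theta\p_\xi^2)H+\kappa(3s)(\p_\theta^3H)^3+\cdots
\end{multline}
The omitted terms carry a factor $N^{\epsilon-1/2}\le N^{-\epsilon}$. The first two terms vanish on the harmonics $l=\pm1$.

Start from $H=2\Re(Ze^{i\theta})$, where
\[
Z=A\chi(\eta)e^{-s+i\Omega},\qquad\Omega=3A^2\chi(\eta)^2\int_0^s\kappa(3s')e^{-2s'}ds',\qquad A^2=\Gamma^2S/6 .
\]
This solves $Z_s+Z=3i\kappa(3s)|Z|^2Z$. With $\rho=N^{-\epsilon}$, the residual \eqref{prof} then has size $\rho e^{-s}$ in the harmonics $\pm1$, and size $\rho N^\epsilon e^{-s}$ in the others.

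Remove the harmonics $|l|\ge3$ by dividing by $iN(l^3-l)$. Remove the first harmonic by adding $e^{-s+i\Omega}(\alpha+i\beta)$ to $Z$, where $(\alpha,\beta)$ solves the inhomogeneous version of
\[
\alpha_s=0,\qquad\beta_s=6\kappa(3s)A^2\chi^2e^{-2s}\alpha
\]
with zero data. This correction has size $\rho e^{-s}$. The new residual satisfies the same bounds with $\rho N^{-\epsilon}$ in place of $\rho$. Finitely many steps give any prescribed accuracy. All the steps preserve the support in $\eta$. Thus $\|\p_x^jh\|_2\le N^{j-15/4+\epsilon/2}\log^CN$, and the $H^k$ bound follows by interpolation.

Next we seek $\psi=\Re(e^{iq\xi}Y)$, where $3q^2=1/S$ and $Y$ is a complex profile supported in $|\eta|\le1$. It must satisfy the linearization of \eqref{prof}, with $\p_\xi$ replaced by $iq+N^{-\epsilon}\p_\eta$. Write $Y_{\pm1}=e^{-s\pm i\Omega}(\alpha\pm i\beta)$. The leading system for these two harmonics is
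\begin{equation}\label{ode}
\beta=S\alpha_s,\qquad\alpha_{ss}=\big(\Gamma^2\kappa(3s)e^{-2s}-S^{-2}\big)\alpha .
\end{equation}
Let $\alpha$ be the solution with $\alpha(0)=1$ and $\alpha_s(0)=0$, and put $\cW=e^{-s}\alpha$. Comparison in the Riccati equation gives
\[
-2/S\le\alpha_s/\alpha\le\Gamma e^{-s}+\tfrac12\qquad(0\le s\le S).
\]
Hence $\alpha>0$, $\alpha(s)\ge e^{-2}\alpha(s')$ for $s\ge s'$, and $\cW\le e^{\Gamma-s/2}$. For $s\le\frac13$ we have $\alpha=\cos(s/S)$. On $[\frac23,\frac43]$ the potential in \eqref{ode} exceeds $\Gamma^2/16$, so $\alpha\gtrsim e^{\Gamma/6}$ for $s\ge\frac43$. These are the stated bounds on $\cW$.

A second solution of \eqref{ode} is $\alpha(s)\int_{s'}^s\alpha^{-2}$. So the propagator of \eqref{ode} from $s'$ to $s\ge s'$ is bounded by $(\log N)^C\alpha(s)/\alpha(s')$. A source of size $\rho\cW$ therefore produces a correction of size $\rho\cW$. The iteration used for $H$ now applies, with $\cW$ in place of $e^{-s}$. It gives, to any prescribed accuracy,
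\[
\psi=2e^{-s}\chi(2\eta)\cos(q\xi)\Re\big((\alpha+i\beta)e^{i(\theta+\Omega)}\big)+\text{terms of size }N^{-\epsilon}\cW .
\]
The bounds on $\psi$ follow. Finally cut off $h$ and $\psi$ in $S/2\le s\le S$, where both are smaller than any fixed power of $1/N$. \qed

\subsection{Proof of Lemma \ref{L:window}}
Let $\kappa=\kappa_0\chi_J(t)\cos(\vartheta+\alpha)$, where $\chi_J\ge0$ is a standard bump in $J$ with integral $1$. We seek finite sums
\[
h=N^{-9/2}\sum_{l\text{ odd},\,q}h_{lq}(t)e^{i(l\theta+q\vartheta)},\qquad\psi=\sum_{l,q}\psi_{lq}(t)e^{i(\theta_++2l\theta+q\vartheta)},
\]
with $|l|$ and $|q|$ bounded independently of $K$. Write any of these phases as $nx-n't$. By \eqref{res}, $|n^3-n'|\gtrsim N^2$, except for the \emph{resonant} phases $\pm\theta$, $\theta_+$ and $-\theta_-$.

In terms of the amplitudes $h_{lq}$ and $\psi_{lq}$, all couplings are $O(K^C)$. A nonresonant term of the residual is removed by dividing it by $i(n^3-n')$. The correction is supported in $J$, and the residual it creates is smaller by a factor $K^CN^{-2}$.

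For $h$, start from $h[z]$. The function $\kappa h[z]_{xxx}^2$ does not couple the phases $\pm\theta$ to themselves or to each other. So the first residual is nonresonant. Later resonant terms are removed by integration in $t$. Up to factors $K^C$, this creates a nonresonant residual of the same size and a smaller resonant one. Alternating the two corrections gives any prescribed accuracy, with $|z'-z|\le K^CN^{-2}$.

For $\psi$, the leading system for the two resonant amplitudes is
\[
\dot\zeta_+=\chi_Jg\,\zeta_-,\qquad\dot\zeta_-=\chi_J\bar g\,\zeta_+,\qquad g=-\tfrac32i\kappa_0z^2e^{-i\alpha}(n_+n_-)^{3/2}N^{-3}.
\]
Its propagator is bounded. The same iteration therefore applies, with resonant terms removed by solving this system. Choose $\alpha$ so that $g\zeta_-=\pm|g|\zeta_+$ initially. Then $\zeta'=e^{\pm|g|}\zeta+O(r/N)$, which gives the bounds on $r'/r$.

Finally, for any complex function $\psi$,
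\begin{equation}\label{sympl}
\frac d{dt}\Im\int\psi_{xx}\bar\psi_x=-2\Im\int\psi_{xxx}\bar\psi_t .
\end{equation}
The right side vanishes if $\psi_t$ is a real multiple of $\psi_{xxx}$. For $\psi[\zeta]$, the quantity differentiated on the left equals $2\pi N^3(|\zeta_+|^2-|\zeta_-|^2)$. So $|\zeta_+'|=|\zeta_-'|$ up to $r$ times an arbitrarily high power of $1/N$. We restore exact equality by a modification of that size inside $J$. \qed

\subsection{Proof of Lemma \ref{L:cont}}
We treat the backgrounds $u$ and $u+v$ together. Each quantity $X$ built on the first has a counterpart $\tilde X$ built on the second. Call it \emph{tame} if $X$ and $(\tilde X-X)/\sigma$ are $O(K^C)$, with as many derivatives as we use. The construction has finitely many steps, so (b) provides enough derivatives when $m(M)$ is large.

The jet $\vec u$ is tame. Tameness is preserved by sums, products, derivatives, smooth functions of bounded quantities, and integration in $x$. It is also preserved by $\int_{2/K}^t$, because $\sigma$ is nondecreasing.

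For tame $X$, condition (c) and Lemma \ref{L:div} give $\tilde X-X=\sum_{i=0,1,3}g_i\p_x^iv$. Hence the single affine function
\begin{equation}\label{affine}
X+\sum g_i(\omega_i-\p_x^iu)
\end{equation}
takes the values $X$ and $\tilde X$ on the two backgrounds. Its coefficients are $O(K^C)$, and $g_0=0$ where $|v|\le\sigma/4K$.

On either background, the increment of $F$ caused by $h$ is
\[
ah_{xxx}+\beta h_{xxx}^2+p_3h_{xxx}^3+c_1h_x+c_0h,
\]
with tame coefficients. Define $\varphi(t,x)$ and $\lambda(t)$ by $a\varphi_x^3=\lambda$, $\av{\varphi_x}=1$ and $\varphi(t,0)=0$. Put $\ve=N^{-1/2}$ and seek
\[
h=\ve^9H(t,x,N\varphi+\Theta(t)),\qquad\Theta_t=-N^3\lambda+N\nu(t),
\]
with $\Theta=\arg z-N^3t$ for $t\le2/K$. Write $\theta$ for the third argument of $H$, and $\cD=\varphi_x\p_\theta+\ve^2\p_x$. The equation becomes
\begin{multline*}
-\lambda H_\theta+\ve^4(\varphi_t+\nu)H_\theta+\ve^6H_t=(a+g_3)\cD^3H+\ve^4(c_1+g_1)\cD H+\ve^6(c_0+g_0)H\\
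+\ve^3\beta(\cD^3H)^2+\ve^6p_3(\cD^3H)^3+\ve^{-3}G(\vec u).
\end{multline*}
We solve it in formal power series in $\ve$, with
\[
H=2\varphi_x^{-1}\Re(Ze^{i\theta})+\ve^3Y,\qquad Z=r(t)+\ve^2q(t,x),\qquad G=\ve^6\hat G .
\]
Here $r$ and $\nu$ are real, $\av q=0$, and $Y$ has only harmonics $|l|\ge2$. Below, $O(\ve)$ denotes $\ve$ times an expression in the unknowns formed by tame operations.

The harmonics $l=0$ and $|l|\ge2$ give
\begin{equation}\label{h0}
\hat G(\vec u)=-2\beta\varphi_x^4r^2+O(\ve),\qquad Y=-\frac{\beta\varphi_x^4r^2}{3\lambda}\sin2\theta+O(\ve).
\end{equation}
The harmonic $l=1$ gives
\[
3\lambda q_x+i(\nu\varphi_x+\mathcal S)Z+\ve^2(\varphi_xZ_t+\mathcal TZ+i\mathcal M)=O(\ve^3).
\]
Here $\mathcal S$ and $\mathcal T$ are real differential operators in $x$ that depend only on $a,c_1,c_0$. The term $i\mathcal M$ collects the leading contributions of $\beta$, $p_3$ and $g_3$. By \eqref{h0} these are multiples of $\sin\theta$, so $\mathcal M$ is real.

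Take the imaginary part of the mean in $x$, then the part with mean zero, then the real part of the mean. Substituting each result into the next, we obtain
\begin{equation}\label{h1}
\begin{gathered}
\nu=-\av{\mathcal S1}+r^{-1}O(\ve),\qquad q=-\frac{ir}{3\lambda}I(\nu\varphi_x+\mathcal S1)+O(\ve),\\
r_t=\gamma(t)r+O(\ve).
\end{gathered}
\end{equation}
The coefficient $\gamma$ depends only on $a,c_1,c_0$.

We can therefore compute $\gamma$ from the linear equation $\psi_t=a\psi_{xxx}+c_1\psi_x+c_0\psi$ and its formal solution $\psi=\varphi_x^{-1}Ze^{i(N\varphi+\Theta)}$. By \eqref{sympl},
\[
\frac d{dt}\Im\int\psi_{xx}\bar\psi_x=2\Im\int\big(\p_xc_1\,\psi_{xx}\bar\psi_x-c_0\psi_{xxx}\bar\psi\big).
\]
The terms of order $N^3$ give $\gamma=\av{(c_0+\p_xc_1)\varphi_x}$. The configuration is small, so $|\gamma|\le1$. Hence $\exp(\pm\int_{2/K}^t\gamma)$ is tame.

Now \eqref{h0} and \eqref{h1}, with $r(2/K)=|z|$, can be solved order by order. At each order we find $r$, $\nu$, $q$ and $Y$ on both backgrounds, and then a common $\hat G$ from \eqref{affine}. All coefficients are tame trigonometric polynomials in $\theta$. For $t\le2/K$ the series reduces to $h[z]$.

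Truncate the series at a high order. Since $\tilde\Theta-\Theta=O(K^CN^3\sigma)$ together with its derivatives, substituting the two phases costs one factor $K^CN^3$ in the differences. This gives (1)--(4). \qed

\end{document}
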